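\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TP}{\mathbb{T}^n}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{\mathfrak{v}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Gr}{Gr}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{ex}[equation]{Example}

\title[A formula for tropical tangents]{A formula for the tropical tangents of a complete intersection curve}
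\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Len showed that the tropicalized tangent lines of a very general complete intersection curve in $\PP^n$ can be computed from the exponents and the valuations of the coefficients of its equations. We give a short proof, in which their iterative procedure is replaced by a closed formula and the only lifting result needed is Hensel's lemma. The proof requires no genericity of the lowest order parts of the coefficients, and excludes finitely many rather than countably many hyperplanes of valuations.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Background and related work}
Much of the projective geometry of a curve $X\subset\PP^n$ is carried by its tangent lines. They sweep out the tangential variety $\tau(X)$, and the hyperplanes containing them make up the dual variety $X^*$. Both varieties are thus governed by the Gauss map
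\[
\G_X:X\dashrightarrow\Gr(2,n+1),\qquad P\mapsto T_PX.
\]
Over a valued field, one would like to tropicalize this map without first finding equations for its image.

Tropical dual varieties were studied by Z.~Izhakian for hypersurfaces with generic coefficients \cite{Izh}, and by A.~Dickenstein, E.~Feichtner, and B.~Sturmfels for toric varieties \cite{DFS}. G.~Mikhalkin and A.~Renaudineau analyzed the tropical limit of the logarithmic Gauss map of a plane curve \cite{MR}. N.~Ilten and Y.~Len treated tropically smooth plane curves and surfaces in \cite{IL19}, and complete intersection curves in \cite{IL}.

The main theorem of the last paper, \cite[Theorem 3.7.12]{IL}, states that under genericity hypotheses all tropicalized tangent lines can be determined from the exponents and the valuations of the coefficients. Its proof separates the cases in which a Pl\"ucker coordinate does or does not undergo cancellation, and realizes the cancellations by the lifting theorem of B.~Osserman and S.~Payne \cite{OP}. It then compares coordinates two at a time by a reduction algorithm, which is shown to terminate. We know of no other proof. The purpose of this note is to give a simpler one.

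\subsection{Our approach and results}
A \emph{tropical tangent} to a point $\alpha\in\trop(X)$ is the vector $\beta=(\beta_J)$ of valuations of the Pl\"ucker coordinates of $T_PX$, for some $P\in X$ with $\trop(P)=\alpha$. Here and below, $I$ and $J$ denote two-element subsets of $\{0,\ldots,n\}$. We take $\beta$ modulo $(1,\ldots,1)$, allow the entry $\infty$, and write
\begin{equation}\label{eqn:beta}
\beta_{ij}=\alpha_i+\alpha_j+\zeta_{ij}.
\end{equation}
Of course $P$ can exist only if $\alpha$ is \emph{rational}, meaning that it has coordinates in the value group $\Gamma$.

\begin{thm}[See Theorem \ref{thm:main}]\label{thm:intro}
Let $X\subset\PP^n$ satisfy Assumption \ref{ass} and have very general valuations, or merely general valuations (Definition \ref{defn:gen}). Let $\alpha\in\trop(X)$ be rational. The tropical tangents to $\alpha$ are given by $\zeta=(\nu_J)_J$ and by
\[
\zeta=\big(\min\{\omega_{IJ},\ \nu_J+\lambda\}\big)_J,\qquad I\ \text{cancellative},\quad\lambda\in\Gamma_{>0}\cup\{\infty\}.
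\]
The numbers $\nu_J$ and $\omega_{IJ}$ and the set of cancellative indices are explicit functions of the exponents and the valuations of the coefficients of the equations of $X$.
\end{thm}

This contains the theorem of Ilten and Len, who assume very general valuations and also sufficiently general lowest order parts. Weakening the first hypothesis makes a difference over the Puiseux series; see \S\ref{sec:generic}.

The idea is to use each equation of $X$ to remove one of its own leading terms from the Jacobian matrix. The Pl\"ucker coordinates then become integer polynomials $Z_J$ in the remaining terms $y_1,\ldots,y_N$, of degree at most one in each. By hypothesis the valuations of these terms satisfy only one relation, involving $y_1$, say. If we write $Z_J=A_J+y_1B_J$, then
\[
B_IZ_J-B_JZ_I=A_JB_I-A_IB_J.
\]
The right side does not contain $y_1$, so no cancellation can occur in it. This identity does the work of the reduction algorithm.

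The setting, the critical locus, and the plan of producing tangents by imposing one auxiliary equation are taken from \cite{IL}, but none of the results of that paper are used in our proofs. Removing a term from a derivative by subtracting a multiple of the equation is the Euler derivative of A.~Dickenstein and L.~Tabera \cite{DT}. Treating the terms of an equation as coordinates is familiar from the Horn--Kapranov uniformization \cite{Kap,DFS}. Hensel's lemma was used to lift tropical tangencies by Y.~Len and H.~Markwig \cite{LM}.

\subsection{Organization}
We fix notation in \S\ref{sec:prelim} and prove Theorem \ref{thm:intro} in \S\ref{sec:gauss}. In \S\ref{sec:comb} we reprove the special case displayed as \cite[Theorem 1.2.1]{IL}, which has no hypothesis of general valuations, and we check that general valuations are generic. We do not revisit the applications to $X^*$, $\tau(X)$, and multiplicities in \cite[\S\S5--6]{IL}.

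The mechanism is already visible for a conic.

\begin{ex}[A curve in $\PP^2$]
Let $X=V(x_0^2+x_0x_1+x_0x_2+tx_1x_2)$, where $t$ has valuation $1$. The bounded edge of $\trop(X)$ consists of the points $\alpha=(0,-a,-a)$ with $0\le a\le1$. Dividing by $x_0x_1$ gives the equation
\[
f=1+x_2/x_1+y_1+y_2,\qquad y_1=x_0/x_1,\quad y_2=tx_2/x_0,
\]
in which $y_1$ and $y_2$ have valuations $a$ and $1-a$. Using $f=0$ to remove $x_2/x_1$, we find that on $X$
\[
-(x_j\,\partial f/\partial x_j)_j=(y_2-y_1,\ -1-y_2,\ 1+y_1).
\]
For $0<a<1$, cancellation is possible only in the first entry, and only at the midpoint $a=1/2$. Theorem \ref{thm:intro} says that this entry then takes every valuation $1/2+\lambda$ with $\lambda\in\Gamma_{\ge0}\cup\{\infty\}$. The role of midpoints was observed in \cite{MR,IL19}.
\end{ex}

\section{Preliminaries}\label{sec:prelim}
\subsection{Tropical basics}
Our general reference is \cite{MS}. Let $\KK$ be an algebraically closed field of characteristic zero, with a non-trivial valuation $\val:\KK\to\RR\cup\{\infty\}$ that vanishes on $\QQ^*$. Denote the value group by $\Gamma$, the valuation ring by $\cO$, its maximal ideal by $\fm$, and the residue field by $\FF$. Then $\FF$ is algebraically closed of characteristic zero. A bar over a polynomial denotes reduction modulo $\fm$.

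Let $n\geq 2$. The torus $T\subset\PP^n$ has character lattice $M=\{w\in\ZZ^{n+1}\mid\sum w_j=0\}$, and taking valuations gives a map
\[
\trop:T\to\TP=\RR^{n+1}/\RR(1,\ldots,1).
\]
We write $\trop(X)$ for the closure of the image of $X\cap T$. The valuation of a term $cx^w$ at $\alpha\in\TP$ is $\val(c)+w\cdot\alpha$. For $f\in\KK[M]$, the set $\trop(V(f))$ consists of those $\alpha$ at which two or more terms of $f$ have minimal valuation. It is divided into cells according to which terms these are. Hypersurfaces form a \emph{tropical complete intersection} if, whenever one cell is chosen from each and the chosen cells meet, the codimension of their intersection is the sum of their codimensions.

\subsection{Hensel lifting}
Monic polynomials over $\cO$ split into linear factors, so $\cO$ is henselian. Hence the multivariate Hensel lemma holds.

\begin{thm}[{See \cite[18.5.17]{EGA}}]\label{thm:hensel}
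Let $g_1,\ldots,g_n\in\cO[M]$. If $Q\in T(\FF)$ is a common zero of $\bar g_1,\ldots,\bar g_n$ at which their differentials are linearly independent, then $g_1,\ldots,g_n$ have a common zero in $T(\cO)$ reducing to $Q$.
\end{thm}

\section{The Tropical Gauss Map}\label{sec:gauss}
\subsection{Setup}\label{sec:setup}
Let $X\subset\PP^n$ be the closure of $V(f_1,\ldots,f_{n-1})\subset T$, where $f_i\in\KK[M]$. Throughout we make the standing assumption of \cite{IL}.

\begin{ass}\label{ass}
The hypersurfaces $V(f_i)$ form a tropical complete intersection. Each $f_i$ has exactly two minimal terms in the relative interior of a maximal cell of $\trop(V(f_i))$, and exactly three in the relative interior of a cell of dimension one less.
\end{ass}

The condition on the number of terms is automatic for tropically smooth hypersurfaces. Under Assumption \ref{ass} we have $\trop(X)=\bigcap_i\trop(V(f_i))$. This is standard, and also follows from Lemma \ref{lemma:lift} below, whose proof applies to every rational point of the intersection.

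Fix $\alpha\in\trop(X)$, and let $X_\alpha$ be the set of points of $X\cap T$ tropicalizing to $\alpha$. After dividing each $f_i$ by a term that is minimal at $\alpha$, we may write
\[
f_i=1+b_ix^{v_i}+\sum_{k\in K_i}m_k,\qquad m_k=c_kx^{w_k},
\]
where $b_ix^{v_i}$ has valuation zero at $\alpha$ and $K_1\sqcup\cdots\sqcup K_{n-1}=\{1,\ldots,N\}$. Let $s_k\ge0$ be the valuation of $m_k$ at $\alpha$. The cells containing $\alpha$ in their relative interiors have independent normal spaces, and these are $n-1$ non-zero subspaces of an $n$-dimensional space. So, after renumbering, we are in one of two cases.
\begin{itemize}
\item[(E)] All $s_k$ are positive, and $v_1,\ldots,v_{n-1}$ are linearly independent. Then $\alpha$ is interior to an edge of $\trop(X)$, with direction $\{v_1,\ldots,v_{n-1}\}^\perp\subset\TP$.
\item[(V)] We have $1\in K_1$ and $s_1=0$, all other $s_k$ are positive, and $v_1,\ldots,v_{n-1},w_1$ are linearly independent. Then $\alpha$ is a vertex. Its three edges are parallel to the lines in the plane $\{v_2,\ldots,v_{n-1}\}^\perp$ on which $v_1$, $w_1$, and $v_1-w_1$ vanish.
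\end{itemize}

\subsection{Pl\"ucker coordinates}
Introduce variables $y_1,\ldots,y_N$, and let $D$ be the $(n-1)\times(n+1)$ matrix with rows
\[
v_i+\sum_{k\in K_i}y_k\,(v_i-w_k),\qquad i=1,\ldots,n-1.
\]
Let $Z_J\in\ZZ[y_1,\ldots,y_N]$ be the minor of $D$ obtained by deleting the columns in $J$. Every monomial of $Z_J$ is \emph{admissible}, by which we mean that it is a product of at most one variable from each block $K_i$.

For a Laurent polynomial $F$ in the $y_k$ with rational coefficients, let $F(m)\in\KK[M]$ be the result of substituting $m_k$ for $y_k$, and let $F(P)$ be the value of $F(m)$ at $P\in T$.

\begin{lemma}\label{lemma:plucker}
The curve $X$ is smooth at every $P\in X_\alpha$. The tropicalization of $T_PX$ is given by \eqref{eqn:beta} with $\zeta=\zeta(P):=(\val Z_J(P))_J$.
\end{lemma}
\begin{proof}
The $i$th row of the matrix $(x_j\,\partial f_i/\partial x_j)$ is $b_ix^{v_i}v_i+\sum_{k\in K_i}m_kw_k$. Subtracting $f_iv_i$, which vanishes at $P$, shows that this matrix equals $-D(P)$ at $P$. Modulo $\fm$, the rows of $D(P)$ are the $v_i$, except that in case (V) the first row is $(1+\theta)v_1-\theta w_1$, where $\theta$ is the residue of $m_1(P)$. These rows are independent over $\FF$, so $P$ is a smooth point. The kernel of $D(P)$ has Pl\"ucker coordinates $\pm Z_{ij}(P)$. Hence $T_PX$ has Pl\"ucker coordinates $\pm x_ix_jZ_{ij}(P)$, where $P=(x_0:\cdots:x_n)$.
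\end{proof}

Give $y_k$ the \emph{weight} $s_k$. Let $\nu(F)$ be the least weight of a term of $F$, with $\nu(0)=\infty$, and let $\init(F)$ be the sum of the terms of that weight. For $P\in X_\alpha$,
\begin{equation}\label{eqn:exact}
\val F(P)\ge\nu(F),\quad\text{with equality if $\init(F)$ has at most one term.}
\end{equation}
We set $\nu_J=\nu(Z_J)$.

\subsection{Lifting}\label{sec:lift}
Suppose that $\alpha$ is rational. Translating $X$ by a point of $T$ changes neither the $Z_J$, nor the weights, nor the set of vectors $\zeta(P)$. When constructing points we therefore assume that $\alpha=0$. Then $f_i\in\cO[M]$ and $X_\alpha=X\cap T(\cO)$.

\begin{lemma}\label{lemma:lift}
Let $h=1+cx^u\in\FF[M]$ with $c\ne0$. In case (E), assume that $u$ is not in the span of the $v_i$. In case (V), assume that $cx^u=q\bar m_1$ with $q\in\QQ\setminus\{0,1\}$. Then every $g\in\cO[M]$ with $\bar g=h$ vanishes at some $P\in X_\alpha$, and these points can be chosen so that their reduction in $T(\FF)$ depends only on $h$. In particular, $X_\alpha\neq\emptyset$.
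\end{lemma}
\begin{proof}
Consider the system $f_1,\ldots,f_{n-1},g$, and in case (V) replace $f_1$ by $f_1-g/q$. The reduced system depends only on $h$. Up to scalars it has the form $x^{u_i}=\gamma_i$ for $i=1,\ldots,n$, with $\gamma_i\in\FF^*$ and with linearly independent exponents $v_1,\ldots,v_{n-1},u$. The map $x\mapsto(x^{u_i})_i$ is an isogeny of tori in characteristic zero, so it is surjective with invertible differential. Fix a solution $Q$ and apply Theorem \ref{thm:hensel}.
\end{proof}

\subsection{Genericity conditions}\label{sec:gen}
The point $\alpha$ is \emph{critical} if two distinct admissible monomials have the same weight. These are the cancellative pairs of \cite[\S3.4]{IL}. A vertex is critical, because $1$ and $y_1$ both have weight zero. A \emph{relation} is a vector $r\in\QQ^N$ with $\sum r_ks_k=0$. We call it \emph{short} if its entries lie in $\{0,\pm1,\pm2\}$.

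\begin{defn}\label{defn:gen}
Suppose that $\trop(X)$ has finitely many critical points. Following \cite{IL}, the valuations are \emph{very general} if at each critical point the relations form a one-dimensional space. We call them \emph{general} if at each critical point the short relations span a one-dimensional space.
\end{defn}

At a critical point, let $\mu$ be the quotient of two distinct admissible monomials of equal weight. Its exponent vector is a non-zero short relation, so very general valuations are general. At a vertex we take $\mu=y_1$. On an edge we renumber the variables, and invert $\mu$ if necessary, so that $y_1$ has exponent $1$ in $\mu$. Now write
\[
Z_J=A_J+y_1B_J,\qquad C_{IJ}=A_JB_I-A_IB_J,\qquad A_J,B_J\in\ZZ[y_2,\ldots,y_N].
\]

\begin{lemma}\label{lemma:crit}
Assume that the valuations are general and $\alpha$ is critical.
\begin{enumerate}
\item If $F$ is one of $A_J$, $B_J$, $C_{IJ}$, then $\init(F)$ has at most one term.
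\item If $\init(Z_J)$ has more than one term, then $\nu_J=\nu(A_J)=\nu(y_1B_J)$ and
\[
\init(Z_J)=\init(A_J)\,(1+q_J\mu)\qquad\text{for some }q_J\in\QQ^*.
\]
\item The exponent $u\in M$ of $\mu(m)$ is not in the span of the $v_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every short relation is a multiple of the exponent vector of $\mu$, so it is determined by its first entry. The polynomials in (1) omit $y_1$ and have degree at most two in each variable. Two of their monomials of equal weight would differ by a short relation with first entry $0$, which must vanish. This proves (1).

In (2) it follows that $\init(Z_J)=\init(A_J)+y_1\init(B_J)$. The exponents of these two terms differ by a short relation with first entry $1$, which must be that of $\mu$.

In case (V) we have $u=w_1$, and (3) is clear. In case (E), if $u$ were in the span of the $v_i$, then the valuation of $\mu(m)$ would be constant along the edge. Every point of the edge would then be critical.
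\end{proof}

\subsection{All tropical tangents}
At a critical point, we call $I$ \emph{cancellative} if $\init(Z_I)$ has two terms and, in case (V), also $q_I\neq1$. For such $I$ and any $J$, set
\[
\omega_{IJ}=\nu(C_{IJ})-\nu(B_I).
\]
At a non-critical point, no index is cancellative. These definitions, like that of $\nu_J$, involve only the exponents $v_i,w_k$ and the numbers $s_k$.

\begin{thm}\label{thm:main}
Let $X$ satisfy Assumption \ref{ass} and have general valuations, and let $\alpha\in\trop(X)$ be rational. The vectors $\zeta(P)$ with $P\in X_\alpha$ are exactly $(\nu_J)_J$ and the vectors with entries
\begin{equation}\label{eqn:main}
\zeta_J=\min\{\omega_{IJ},\ \nu_J+\lambda\},
\end{equation}
where $I$ is cancellative and $\lambda\in\Gamma_{>0}\cup\{\infty\}$.
\end{thm}
\begin{proof}
If $\alpha$ is not critical, the terms of each $Z_J$ have distinct weights, and the theorem follows from \eqref{eqn:exact} and $X_\alpha\ne\emptyset$. So let $\alpha$ be critical. We ignore the indices with $Z_J=0$, for which $\zeta_J(P)$, $\nu_J$, and $\omega_{IJ}$ are all infinite. By Lemma \ref{lemma:crit}(2), for $P\in X_\alpha$ we have
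\begin{equation}\label{eqn:jump}
\zeta_J(P)>\nu_J\iff\init(Z_J)\text{ has two terms and }1+q_J\mu(P)\in\fm.
\end{equation}

\emph{Comparing two coordinates.} Suppose that $I$ is cancellative and $P\in X_\alpha$ satisfies $\zeta_I(P)=\nu_I+\lambda$ with $\lambda>0$. By Lemma \ref{lemma:crit} and \eqref{eqn:exact}, the two summands in
\begin{equation}\label{eqn:key}
Z_J(P)=\frac{C_{IJ}(P)}{B_I(P)}+\frac{B_J(P)}{B_I(P)}\,Z_I(P)
\end{equation}
have valuations $\omega_{IJ}$ and $\nu(y_1B_J)+\lambda$. If $\nu(y_1B_J)>\nu_J$, then $\init(Z_J)$ is a single term, so $\zeta_J(P)=\nu_J$. Then \eqref{eqn:key} forces $\omega_{IJ}=\nu_J$, and \eqref{eqn:main} holds. Otherwise the second valuation is $\nu_J+\lambda$. Hence $\zeta_J(P)$ is given by \eqref{eqn:main} unless both of the following hold:
\begin{itemize}
\item[(a)] the summands in \eqref{eqn:key} are non-zero and their ratio lies in $-1+\fm$;
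\item[(b)] $\zeta_J(P)>\nu_J+\lambda$.
\end{itemize}

\emph{Every tangent is on the list.} Let $P\in X_\alpha$, and choose $I$ to maximize $\lambda=\zeta_I(P)-\nu_I$. If $\lambda=0$, then $\zeta(P)=(\nu_J)_J$. If $\lambda>0$, then $I$ is cancellative by \eqref{eqn:jump}; note that in case (V) the equation $f_1(P)=0$ makes $1+m_1(P)$ a unit. Maximality rules out (b), so \eqref{eqn:main} holds for all $J$.

\emph{Every vector on the list occurs.} Assume $\alpha=0$ as in \S\ref{sec:lift}. By Lemma \ref{lemma:crit}(3), Lemma \ref{lemma:lift} applies to the reduction of $1+q\mu(m)$ for any $q\in\QQ^*$, provided that $q\ne1$ in case (V). First take $q$ different from $1$ and from all the $q_J$. We obtain $P\in X_\alpha$ with $\mu(P)=-1/q$, and $\zeta(P)=(\nu_J)_J$ by \eqref{eqn:jump}.

Now let $I$ be cancellative and $\lambda\in\Gamma_{>0}\cup\{\infty\}$. Choose $\epsilon\in\KK$ of valuation $\lambda$. The polynomials
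\[
g_d=\frac{Z_I(m)}{\init(A_I)(m)}-d\epsilon\ \in\cO[M],\qquad d=1,2,3,\ldots,
\]
all have the same reduction as $1+q_I\mu(m)$. So there are points $P_d\in X_\alpha$, all with the same reduction, such that $g_d(P_d)=0$. In particular $\zeta_I(P_d)=\nu_I+\lambda$. If the summands in \eqref{eqn:key} are non-zero at $P_d$, their ratio is
\[
d\epsilon\cdot\frac{\init(A_I)(P_d)\,B_J(P_d)}{C_{IJ}(P_d)}.
\]
Each polynomial in this fraction has a single term of least weight, so up to a factor in $1+\fm$ the fraction is independent of $d$. As $\FF$ has characteristic zero, for each $J$ condition (a) holds for at most one $d$. For all remaining $d$, the vector $\zeta(P_d)$ is given by \eqref{eqn:main}.
\end{proof}

\begin{rem}
Let $\G(X)$ be the closure of the image of the Gauss map. It differs from $\G_X(X\cap T)$ by finitely many points. Hence, after deleting the Pl\"ucker coordinates that vanish identically, $\trop(\G(X))$ is the closure of the set of tangents in Theorem \ref{thm:main} other than those with $\lambda=\infty$. This set is the only input to the description of $\trop(X^*)$ and $\trop(\tau(X))$ in \cite[Theorem 5.2.1]{IL}.
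\end{rem}

\begin{ex}[A curve in $\PP^3$]\label{ex:space}
The running example of \cite{IL} has very general valuations and is defined by
\[
f_1=1+x_0^2x_2x_3^{-3}+x_0x_2^3x_3^{-4},\qquad f_2=1+x_1x_2x_3^{-2}+t^3x_0x_1^{-1},
\]
with $\val(t)=1$. At the vertex $\alpha=0$, let $m_1,m_2$ be the last terms of $f_1,f_2$. Then $(s_1,s_2)=(0,3)$ and
\[
D=\begin{pmatrix}2+y_1&0&1-2y_1&-3+y_1\\-y_2&1+2y_2&1+y_2&-2-2y_2\end{pmatrix}.
\]
The minors are
\begin{align*}
Z_{23}&=(2+y_1)(1+2y_2),&Z_{03}&=(2y_1-1)(1+2y_2),\\
Z_{13}&=(2+3y_2)+y_1(1-y_2),&Z_{02}&=(3-y_1)(1+2y_2),\\
Z_{12}&=-(4+7y_2)-y_1(2+y_2),&Z_{01}&=(1+3y_1)(1+y_2).
\end{align*}
All $\nu_J$ vanish and all six indices are cancellative. For distinct $I,J$ among $12,13,23$ we find $C_{IJ}=\pm5y_2(1+2y_2)$, so $\omega_{IJ}=3$. For the other pairs $I\ne J$ we have $\omega_{IJ}=0$. Thus either one of $\zeta_{01},\zeta_{02},\zeta_{03}$ equals $\lambda$, or $(\zeta_{12},\zeta_{13},\zeta_{23})$ is a permutation of $(\lambda,\min\{3,\lambda\},\min\{3,\lambda\})$, and all other entries vanish. Compare \cite[Table 3]{IL}.
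\end{ex}

\section{Combinatorial Conditions}\label{sec:comb}
\subsection{The generic case}
When $\trop(X)$ is in general position near $\alpha$, it is enough to work modulo $\fm$, and the conditions of \S\ref{sec:gen} are unnecessary. Let $e_0,\ldots,e_n\in\TP$ be the images of the standard basis vectors. For $S\subset\{0,\ldots,n\}$, let $\langle S\rangle$ be the span of the $e_i$ with $i\in S$, and let $S^c$ be the complement of $S$. For $J=\{i,j\}$, put $H_J=\langle J^c\rangle=\{\xi\in\TP\mid\xi_i=\xi_j\}$.

\begin{thm}[{\cite[Theorems 1.2.1 and 4.3.1]{IL}}]\label{thm:generic}
Let $X$ satisfy Assumption \ref{ass}, and let $\alpha\in\trop(X)$ be rational. Let $L\subset\TP$ be spanned by the directions of the edges containing $\alpha$, and suppose that $L$ lies in no $H_J$.
\begin{enumerate}
\item If $\alpha$ is not a vertex, its only tropical tangent is given by $\zeta=0$.
\item Let $\alpha$ be a vertex, and suppose that $L$ meets $\RR(e_i+e_j)+\langle S\rangle$ trivially for all $i,j$ and all $S$ of size $n-3$. The tropical tangents to $\alpha$ are given by $\zeta=0$ and by the vectors $\zeta$ with a single non-zero entry $\zeta_I\in\Gamma_{>0}\cup\{\infty\}$, where $I$ is any index such that no edge at $\alpha$ is parallel to $H_I$.
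\end{enumerate}
\end{thm}

The hypothesis in (2) includes $i=j$. Example \ref{ex:space} shows that this is necessary.

\begin{proof}
Consider a real $(n-1)\times(n+1)$ matrix of full rank with rows in $M\otimes\RR$. Its kernel defines a line in $\TP$. Deleting the columns in $J$ gives a singular matrix exactly when this line lies in $H_J$. In case (E), it follows that each $Z_J$ has a non-zero constant term. All other terms have positive weight, and $X_\alpha\ne\emptyset$. This proves (1).

In case (V), let $\xi$ be a vector with rational coordinates spanning the line $L\cap H_J$. The same observation shows that $\ell_J(\theta):=Z_J(\theta,0,\ldots,0)$ has the same real zeros as the non-zero polynomial $v_1\cdot\xi+\theta\,(v_1-w_1)\cdot\xi$. Both have degree at most one, so they are proportional, with root
\[
\theta_J=\frac{v_1\cdot\xi}{(w_1-v_1)\cdot\xi}\in\QQ\cup\{\infty\}.
\]
Since $v_1,w_1$ are coordinates on $L$, the number $\theta_J$ determines the line $L\cap H_J$. It lies in $\{0,-1,\infty\}$ exactly when this line is parallel to an edge at $\alpha$.

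The $\theta_J$ are distinct. Indeed, if $I=\{i,j\}$ is disjoint from $J$, then $H_I\cap H_J=\RR(e_i+e_j)+\langle(I\cup J)^c\rangle$. If $|I\cup J|=3$, then $H_I\cap H_J=\langle(I\cup J)^c\rangle$, which is zero for $n=2$ and otherwise has the form in (2) with $i=j$. In both cases $L\cap H_I\cap H_J=0$.

For $P\in X_\alpha$, the residue $\theta$ of $m_1(P)$ is non-zero, and $\theta\ne-1$ because $f_1(P)=0$. The residue of $Z_J(P)$ is $\ell_J(\theta)$, so $\zeta_J(P)>0$ if and only if $\theta=\theta_J$. Hence $\zeta(P)$ has the stated form.

Conversely, assume $\alpha=0$ as in \S\ref{sec:lift}. Choose $\theta\in\QQ$ different from $0$, $-1$, and all $\theta_J$. Lemma \ref{lemma:lift} with $g=1-m_1/\theta$ gives $\zeta=0$. If $\theta_I\notin\{0,-1,\infty\}$ and $\epsilon\in\fm$, then $g=Z_I(m)/\ell_I(0)-\epsilon$ reduces to $1-\bar m_1/\theta_I$, and the lemma gives a point with $\zeta_I=\val(\epsilon)$.
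\end{proof}

\subsection{General valuations}\label{sec:generic}
Very general valuations are obtained by avoiding countably many hyperplanes \cite[\S3.4]{IL}, which may leave nothing when $\Gamma$ is countable. For instance, if $\Gamma=\QQ$, the relations at a vertex form a space of dimension at least $N-1$. A curve with a vertex can then have very general valuations only if $N\le2$. General valuations are not restricted in this way.

\begin{prop}
Fix the supports of $f_1,\ldots,f_{n-1}$, and let $\gamma$ denote the vector of valuations of their coefficients. There are finitely many hyperplanes such that, if $\gamma$ avoids them and Assumption \ref{ass} holds, then the valuations are general.
\end{prop}
\begin{proof}
There are finitely many ways to select the terms that become $1$ and $b_ix^{v_i}$ in \S\ref{sec:setup}. Fix one for which the $v_i$ are independent. The points $\alpha$ at which every $b_ix^{v_i}$ has valuation zero form a line, with direction $\xi$, say. Along this line, $s=(s_1,\ldots,s_N)$ runs through a coset of $\RR\delta$, where $\delta=(w_k\cdot\xi)_k$. The map sending $\gamma$ to this element of $\RR^N/\RR\delta$ is linear. It is surjective, since changing $\val(c_k)$ moves only $s_k$.

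Let $r,r'\in\{0,\pm1,\pm2\}^N$ be non-zero. If $r$ is a relation at two points of the line, the coset lies in $r^\perp$. If $r$ and $r'$ are independent relations at one point, the coset lies in $(r^\perp\cap r'^\perp)+\RR\delta$. Both are proper subspaces of $\RR^N$, so each of these finitely many events confines $\gamma$ to a hyperplane. If none of them occurs, both requirements for general valuations are met.
\end{proof}

\begin{thebibliography}{DFS07}

\bibitem[DFS07]{DFS} A.~Dickenstein, E.~M. Feichtner, and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem[DT12]{DT} A.~Dickenstein and L.~F. Tabera, \emph{Singular tropical hypersurfaces}, Discrete Comput. Geom. \textbf{47} (2012), 430--453.

\bibitem[Gro67]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967).

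\bibitem[IL19]{IL19} N.~Ilten and Y.~Len, \emph{Projective duals to algebraic and tropical hypersurfaces}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1234--1278.

\bibitem[IL23]{IL} N.~Ilten and Y.~Len, \emph{Tropical tangents for complete intersection curves}, Math. Comp. \textbf{92} (2023), no.~340, 931--979. Numbering follows arXiv:2104.15059.

\bibitem[Izh05]{Izh} Z.~Izhakian, \emph{Duality of tropical curves}, arXiv:math/0503691, 2005.

\bibitem[Kap91]{Kap} M.~M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

\bibitem[LM20]{LM} Y.~Len and H.~Markwig, \emph{Lifting tropical bitangents}, J. Symbolic Comput. \textbf{96} (2020), 122--152.

\bibitem[MR16]{MR} G.~Mikhalkin and A.~Renaudineau, \emph{Tropical limit of log-inflection points for planar curves}, arXiv:1612.04083, 2016.

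\bibitem[MS15]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

\bibitem[OP13]{OP} B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

\end{thebibliography}
\end{document}
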